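\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\let\G=\Gamma
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\pf}{\noindent{\it Proof.} }
\begin{document}
\title{Local Equivalence of Real-Analytic Boundaries and Proper
Holomorphic Correspondences.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D\subset\C^n$, $n>1$, be a bounded domain with connected, smooth,
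real-analytic boundary. We prove that a germ of $\partial D$ determines
$D$ up to proper holomorphic correspondences if and only if the germ has
no infinitesimal CR automorphisms. No algebraicity, pseudoconvexity or
simple connectivity is assumed. When $\partial D$ has finite fundamental
group and arbitrary symmetries, we describe all real-analytic domains
equivalent to $D$. This extends Shafikov's theorem on algebraic targets
and answers his question about real-analytic ones.
\end{abstract}

\section{Definitions and Main Results.}

In this paper a {\it domain} is a bounded domain in $\C^n$, $n>1$, whose
boundary is connected, smooth and real-analytic. A {\it proper
holomorphic correspondence} between domains $D$ and $D'$ is a non-empty
analytic set $A\subset D\times D'$ of pure dimension $n$ whose
projections to both factors are proper. We write $D\sim D'$ if one
exists. This is an equivalence relation. A {\it local equivalence} is a
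germ of a biholomorphic map that takes a germ of $\partial D$ onto a germ
of $\partial D'$.

Shafikov \cite{sh} proved that if $\partial D$ is simply connected and
$\partial D'$ is real-algebraic, then $D\sim D'$ precisely when the
boundaries are locally equivalent. He asked whether $\partial D'$ may be
merely real-analytic. We find all $D$ for which it may. The answer does
not involve the topology of $\partial D$.

Let $\fg(\partial D)$ be the Lie algebra of germs, at a Levi
non-degenerate point, of holomorphic vector fields whose real part is
tangent to $\partial D$. Up to isomorphism it does not depend on the
point (Lemma \ref{l:fields}).

\begin{theorem}\label{t1}
Let $D$ be a domain.

{\rm (a)} Suppose that $\fg(\partial D)=0$, and let $D'$ be any domain.
Then $D\sim D'$ if and only if $\partial D$ and $\partial D'$ are locally
equivalent. Every local equivalence extends to a proper holomorphic
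correspondence.

{\rm (b)} Suppose that $\fg(\partial D)\ne0$. Then the domains whose
boundaries are locally equivalent to $\partial D$ fall into uncountably
many classes modulo $\sim$.
\end{theorem}

Thus both hypotheses of \cite{sh} can be dropped in case (a), and (b)
shows that this is the whole range in which a local criterion is
possible.

In the presence of symmetries, two global properties of a boundary enter.
First, the fields in $\fg(\partial D)$ continue meromorphically along all
paths in $\partial D$. We say that $\partial D$ has {\it finite monodromy}
if $\pi_1(\partial D)$ acts on $\fg(\partial D)$ through a finite group.
Second, near a Levi degenerate point distinct points may have the same
Segre variety, and the relation $Q_z=Q_w$ is a local correspondence of
$\partial D$ with itself. Roughly, $\partial D$ has {\it finite Segre
relation} if its analytic continuation produces only finitely many
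branches. See Definition \ref{d:leaf} for the precise meaning. The
condition is automatic when the Segre map is locally injective.

\begin{theorem}\label{t2}
Let $D$ and $D'$ be domains, and let $\pi_1(\partial D)$ be finite. The
following are equivalent.
\begin{enumerate}
\item[\rm(i)] $D\sim D'$.
\item[\rm(ii)] The boundaries are locally equivalent, and $\partial D'$
has finite monodromy and finite Segre relation.
\item[\rm(iii)] The boundaries are locally equivalent, and every local
equivalence extends to a proper holomorphic correspondence.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{p1}
A boundary has finite monodromy and finite Segre relation if it is
real-algebraic, or if its fundamental group is finite, or if $\fg=0$.
\end{proposition}

The algebraic case gives Shafikov's theorem. Theorem \ref{t2} rests on the
following continuation theorem.

\begin{theorem}\label{t3}
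Let $\partial D$ and $\partial D'$ have finite monodromy. Then every local
equivalence continues as a holomorphic correspondence along every path in
$\partial D$. If the center of $\fg(\partial D)$ is trivial, it extends to
a proper holomorphic correspondence between $D$ and $D'$.
\end{theorem}

For strictly pseudoconvex boundaries, continuation into a sphere or a
non-spherical target is due to Pinchuk \cite{p1}, \cite{p2}; see also
\cite{vek}. Nemirovski and Shafikov \cite{ns} deduced that strictly
pseudoconvex domains with locally equivalent boundaries have the same
universal covering. Beyond that case, the results of \cite{w}, \cite{sh}
and \cite{hs} require an algebraic target. Edigarian \cite{e} recently
removed algebraicity from the opposite problem, the extension of proper
maps across the boundary. We do not use his theorem.

Neither condition in Theorem \ref{t2}(ii) can be omitted. The spherical
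domain of Burns and Shnider \cite{bs} has trivial Segre relation, but is
not equivalent to the ball \cite[\S1]{sh}. If $\partial D$ is simply
connected and $\fg\ne0$ is abelian, as for
$\{|z_1|^2+|z_2|^2+|z_2|^4<1\}$, the domains $D'\not\sim D$ constructed in
Section 4 have trivial monodromy. We do not obtain a necessary and
sufficient condition when $\fg\neq0$ and both boundaries have infinite
fundamental group.

The implication from a correspondence to a local equivalence is known. We
use it in the following form: {\it some branch of any proper holomorphic
correspondence between domains extends to a local equivalence at some
boundary point.} This is proved in \cite[\S4]{sh}, following Berteloot and
Sukhov \cite{bsu}, and the proof uses only real-analyticity of the
boundaries.

For the other implication we study all local equivalences at once and
prove that, suitably completed, they form a compact space. Treating their
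jets as a tame set, and continuing vector fields before maps, are ideas
from the theory of rigid geometric structures \cite{n}, \cite{g}. Section
2 contains background material. Section 3 extends local equivalences along
arcs. Theorem \ref{t1} is proved in Section 4. Section 5 deals with the
center of $\fg$ and proves Theorem \ref{t3}. Theorem \ref{t2} and
Proposition \ref{p1} are proved in Section 6.

\section{Background Material.}

By a {\it hypersurface} $\G$ we mean the boundary of a domain, or a
connected finite covering of it, placed in the corresponding covering of a
tubular neighborhood. By \cite{df}, $\G$ contains no germ of a complex
curve. Hence its Levi non-degenerate points are dense, and a complex
hypersurface meets $\G$ in a set of real codimension at least two in $\G$.
We refer to \cite{ber} for Segre varieties and to \cite{c} for analytic
sets.

Let $\rho$ be a defining function on a small neighborhood $U$ of $p\in\G$.
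Put $\cM=\{(z,\bar\zeta):\rho(z,\bar\zeta)=0\}$ and
$Q_z=\{\zeta:\rho(z,\bar\zeta)=0\}$. In suitable affine coordinates
$\zeta=({'\zeta},\zeta_n)$ centered at $p$, the manifold $\cM$ is given by
\begin{equation}\label{e:M}
\bar\zeta_n=\Lambda(z,{'\bar\zeta})
=\sum_\alpha\lambda_\alpha(z)\,{'\bar\zeta}^{\alpha}.
\end{equation}
The analytic set $\{z:Q_z=Q_p\}$ lies in $\G$, so finitely many
$\lambda_\alpha$ define a finite map at $p$. This is {\it essential
finiteness}. It implies that a complex hypersurface $E$ contains an open
piece of $Q_z$ for at most countably many $z$, and therefore that
\begin{equation}\label{e:codim}
\cM\cap(E\times\overline E)\ \text{ has codimension at least two in }\cM .
\end{equation}
Also, a holomorphic vector field tangent to all Segre varieties is zero,
as one sees at a Levi non-degenerate point.

Let $X=X_p$ be the normal germ whose local ring is the normalization of
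the analytic algebra generated by the $\lambda_\alpha$. The natural map
$\sigma:U\to X$ is finite and open. A holomorphic germ descends to $X$
exactly when, at generic points, its value at $z$ depends only on $Q_z$.
Consequently the germ of $X$ at $\sigma(q)$ is $X_q$ for $q\in\G$ near
$p$. At Levi non-degenerate points $\sigma$ is biholomorphic. We often
denote points and sets in $U$ and their images in $X$ by the same letters.

Averaging over the fibers of $\sigma$ gives an $\cO_X$-linear map
${\rm tr}:\cO_U\to\cO_X$ that preserves values at $p$. Since $\rho$ is a
unit times $\bar\zeta_n-\Lambda$, averaging $\rho$ in $z$ multiplies it by
a unit. The same holds in $\bar\zeta$. We may therefore assume that $\rho$
is a function on $X\times\overline X$.

The first lemma uses the Segre chains of \cite{ber}.

\begin{lemma}\label{l:mero}
Every $p\in\G$ has a neighborhood $V$ with the following property. Let $u$
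be a vector-valued holomorphic germ at $q\in\G\cap V$. Suppose that on
$\cM$ near $(q,\bar q)$ the value $u(z)$ is a rational function of
finitely many derivatives of $\Lambda$ at $(z,{'\bar\zeta})$ and of
$\bar u$ at $\bar\zeta$, with denominator non-zero at $(q,\bar q)$. Then
$u$ extends meromorphically to $V$. If $\Lambda$ is algebraic, so is $u$.
\end{lemma}

\pf Differentiating along $\cM$ gives formulas of the same kind for all
derivatives of $u$. Consider the chains $z_0=q$, $z_j\in Q_{z_{j-1}}$,
$1\le j\le4$. They are parametrized by
$s=({'\bar z_1},{'z_2},{'\bar z_3},{'z_4})$ in a fixed polydisc $P$, and
$\bar z_1,z_2,\bar z_3,z_4$ are holomorphic in $(q,s)$. Put $e_q(s)=z_4$.
Applying the formulas and their conjugates four times, we see that the
germ of $u\circ e_q$ at the constant chain extends to a meromorphic
function $\tilde u$ on $P$. It is algebraic if $\Lambda$ is, and it is
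constant along the fibers of $e_q$ wherever $e_q$ is a submersion. On the
connected set $P_q=\{s_3=s_1,\ s_4={'q}\}$, which contains the constant
chain, we have $e_q=q$. So $\tilde u=u\circ e_q$ near all of $P_q$.

For $q=p$ the map $(s_1,s_2)\mapsto z_2$ has generic rank $n$, since
$Q_{z_1}$ varies with $z_1$. At a point of rank $n$ the varieties
$Q_{z_2}$ and $Q_p$ are transversal at $z_1$. Hence $e_p$ is a submersion
at the chain $(p,z_1,z_2,z_1,p)$. For all $q$ near $p$ there is thus an
open set $O_q\subset P$, meeting $P_q$, on which $e_q$ is a product
projection with connected fibers onto a fixed neighborhood $V$ of $p$. The
restriction $\tilde u|_{O_q}$ descends to the required extension.
$\square$
\medskip

For any $x\in\G$, let $\fg_x$ be the real Lie algebra of germs of
holomorphic vector fields $\xi$ on $X_x$ (derivations of its local ring)
such that $(\xi+\bar\xi)\rho=0$ on $\cM$. Such a field is meromorphic on
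$U$. We denote its time one flow on $X$, where defined, by $\phi_\xi$, and
we also allow complex times.

\begin{lemma}\label{l:fields}
The algebras $\fg_x$ form a local system of finite rank on $\G$.
\end{lemma}

\pf Let $q$ be a Levi non-degenerate point close to $p$. By \cite{cm},
$\dim\fg_q<\infty$. By the identity theorem it is enough to extend each
$\xi\in\fg_q$ to an element of $\fg_p$. On $\cM$ we have
\begin{equation}\label{e:tangent}
\xi\Lambda=\bar\xi_n(\bar\zeta)-\sum_{j<n}\bar\xi_j(\bar\zeta)\,
\partial\Lambda/\partial\bar\zeta_j .
\end{equation}
This equation and its first derivatives in $'\bar\zeta$ form a linear
system for $\xi(z)$, whose determinant is the Levi determinant. By Lemma
\ref{l:mero}, $\xi$ is meromorphic on $V$. Let $E$ be its polar set.

By induction from (\ref{e:tangent}), each $\xi^m\Lambda$, $m\ge1$, is a
polynomial in the $'\bar\zeta$-derivatives of $\Lambda$ and the
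derivatives of $\bar\xi$ at $\bar\zeta=({'\bar\zeta},\Lambda)$. So its
poles lie in $E\times\overline E$, and by (\ref{e:codim}) there are none.
The same expression shows that it depends on $z$ only through $Q_z$. Thus
all $\xi^m\lambda_\alpha$ belong to $\cO_{X,p}$. They generate an analytic
algebra that is stable under $\xi$ and has normalization $\cO_{X,p}$. In
characteristic zero a derivation of a Noetherian integral domain preserves
its normalization \cite{se}. Hence $\xi\in\fg_p$. $\square$

\begin{definition}\label{d:leaf}
An {\rm element} with source $x\in\G$ and target $x'\in\G'$ is an
isomorphism of germs $F:X_x\to X'_{x'}$ such that $\rho'(F,\overline F)$
is a unit times $\rho$. Its {\rm graph} is
$\{(z,z'):\sigma'(z')=F(\sigma(z))\}$. A representative of $F$ induces an
element at every point of the graph in $\G\times\G'$. The sets of induced
elements are a basis for a topology on the set $\cE(\G,\G')$ of all
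elements. Its connected components are called {\rm leaves}. We say that
$\G$ has {\rm finite Segre relation} if the leaf in $\cE(\G,\G)$ that
contains the identity elements is compact.
\end{definition}

Elements play the role of the complete correspondences of \cite{sh}, and a
path in a leaf is an analytic continuation. Every local equivalence
defines an element, and between Levi non-degenerate points the two notions
agree. We denote the source and target maps by $\pi$ and $\pi'$. Passing
to finite coverings of $\G$ and $\G'$ replaces $\cE$ by a finite covering,
so it does not affect compactness of leaves.

In the next lemma, subanalytic means subanalytic in the fiberwise
projective compactification of the jet bundle.

\begin{lemma}\label{l:jets}
A local equivalence between Levi non-degenerate points of $\G$ and $\G'$
is determined by its $2$-jet and depends analytically on it. For every
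$l$, the $l$-jets of all such equivalences form a subanalytic set.
\end{lemma}

\pf The first statement is part of the theory of Chern and Moser
\cite{cm}. Their construction also gives the following. A map that puts
$(\G,x)$ in normal form is determined by its $2$-jet $e$. The possible $e$
are described by semialgebraic conditions on $e$ and a finite jet of
$\rho$ at $x$. Every Taylor coefficient of the normalizing map and of the
normal form is a rational function of $e$, $\bar e$ and finitely many
derivatives of $\rho$ at $x$, with non-vanishing denominator.

Local equivalences are the quotients of two normalizing maps that give the
same normal form. Let $x$ and $x'$ range over closed coordinate cubes.
After clearing denominators, equality of the normal forms is a system of
polynomial equations in $(e,e')$ with coefficients real-analytic on the
product of the cubes. The ring of these polynomials is Noetherian
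\cite{fr}, so finitely many equations suffice. Finitely many cubes cover
$\G$ and $\G'$, and the lemma follows. $\square$

\section{Extension along Segre Varieties.}

We first show that an analytic set containing graphs of local equivalences
is itself a graph over $X$. The removal of branching follows an idea of
Diederich and Pinchuk \cite{dp}.

\begin{lemma}\label{l:graph}
Let $A\subset\C_t\times X\times X'$ be an analytic germ of pure dimension
$n+1$ at $(0,p,p')$. Suppose that
\begin{enumerate}
\item[\rm(a)] $\dim A\cap\{t=0,\ z\in Q_p\}\le n-1$;
\item[\rm(b)] there are points $(t_j,x_j,x'_j)\to(0,p,p')$, with $t_j>0$
and $x_j,x_j'$ Levi non-degenerate, through each of which $A$ contains the
graph of a holomorphic map $g^j(t,z)$ that is a local equivalence for real
$t$.
\end{enumerate}
Then there are $m\ge1$ and a holomorphic germ
$g:(\C\times X,(0,p))\to(X',p')$ such that $g^j(t,z)=g(t^{1/m},z)$ for
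infinitely many $j$.
\end{lemma}

\pf Pull $A$ back to $\C\times U\times X'$ and choose an irreducible
component that contains infinitely many of the graphs. Let $(Y,o)$ be its
normalization. We regard $t,z,z'$ as maps on $Y$. Both $(t,z)$ and
$(t,z')$ have generic rank $n+1$. In $Y\times\overline Y$ consider the
equations
\begin{equation}\label{e:inc}
t(y)=\overline{t(\eta)},\qquad \rho(z(y),\overline{z(\eta)})=0 .
\end{equation}
Near the diagonal points given by (b) they define a manifold of dimension
$2n$. Let $\cA$ be an irreducible germ of (\ref{e:inc}) at $(o,o)$
containing infinitely many of these pieces. Then $\cA$ is symmetric in $y$
and $\eta$, and
\begin{equation}\label{e:inc'}
\rho'(z'(y),\overline{z'(\eta)})=0\quad\text{on }\cA .
\end{equation}
Put $\cA_\eta=\{y:(y,\eta)\in\cA\}$. The fiber $\cA_o$ lies in
$S=\{t=0,\ z\in Q_p\}$. By (a), all fibers near $(o,o)$ have pure
dimension $n-1$. Since $Y$ is normal, the projection
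$\cA\to\overline Y$ is open.

We claim that $(t,z)$ is finite at $o$. Otherwise $\{t=0,\ z=p\}$ contains
a curve $C$ through $o$, on which $z'$ is non-constant. For $\eta\in C$
the fiber $\cA_\eta$ is a union of components of $S$. By openness it
contains $\cA_o$ when $\eta$ is close to $o$. In particular
$o\in\cA_\eta$, and by symmetry $\eta\in\cA_o\subset\cA_\eta$. Then
(\ref{e:inc'}) gives a complex curve in $\G'$, which is impossible.

Suppose next that $(t,z)$ is ramified along an irreducible hypersurface
$R\not\subset\{t=0\}$. Let $E\subset Y$ be a hypersurface off which $Y$ is
smooth and both $(t,z)$ and $(t,z')$ are locally biholomorphic. Fix a
generic $t_0$. As $y_0$ runs over $R\cap\{t=t_0\}$, the sets
$z(\cA_{y_0})$ contain open pieces of uncountably many Segre varieties. So
for a generic such $y_0$ there is $\eta_0\in\cA_{y_0}\setminus E$. Near
$(y_0,\eta_0)$ the equations (\ref{e:inc}) define a manifold of dimension
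$2n$, which must be $\cA$. If $y$ and $\tilde y$ are close to $y_0$ and
have the same $(t,z)$, then $\cA_y=\cA_{\tilde y}$ near $\eta_0$. By
(\ref{e:inc'}), $Q'_{z'(y)}=Q'_{z'(\tilde y)}$. Generically this gives
$z'(y)=z'(\tilde y)$ in $X'$, and hence $y=\tilde y$. So there is no such
$R$.

It follows that $Y$ is the covering of $\C\times U$ defined by $t^{1/m}$
for some $m$, and $z'=g(t^{1/m},z)$. After a rotation of the root,
infinitely many of the graphs correspond to its positive value. By the
identity theorem,
\begin{equation}\label{e:family}
\rho'\big(g(t,z),\overline{g(\bar t,\zeta)}\big)=0
\quad\text{for }(z,\bar\zeta)\in\cM .
\end{equation}
Thus $Q'_{g(t,z)}$ is generically determined by $t$ and $Q_z$, and $g$
descends to $\C\times X$. $\square$
\medskip

Suppose now that the local systems of Lemma \ref{l:fields} on $\G$ and
$\G'$ are trivial, and that both are identified with one Lie algebra
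$\fg$. We then call $\G$ and $\G'$ {\it marked}. Let $\fz$ be the center
of $\fg$, and $k=\dim\fz$. An element $F$ is {\it marked} if $F_*\xi=\xi$
for all $\xi\in\fg$. This property is constant along leaves.

Let $\cG=\cG(\G,\G')$ be the set of marked elements. We give it a topology
in which the flows of $\fz$ are continuous. A {\it chart} at an element
$F$ from $x$ to $x'$ is the set of elements
\begin{equation}\label{e:chart}
\{(y,y',\phi_hF):\ y\in V,\ h\in\fz,\ |h|<\delta,\
\sigma'(y')=\phi_hF\sigma(y)\},
\end{equation}
where $V$ is a small connected neighborhood of $x$ in $\G$ and $y'$ is
near $x'$. It is a real-analytic set in the variables $(y,y',h)$, and
$(\pi,h)$ is a finite branched covering of $V\times\{|h|<\delta\}$. By the
identity theorem $\cG$ is Hausdorff. The maps $\pi$ and $\pi'$ are open.
On overlaps $h$ changes by a locally constant function, so $\theta=dh$ is
a closed $\fz$-valued form on $\cG$. The {\it slices} $\{h={\rm const}\}$
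are open in $\cE$. If $\fz=0$, the two topologies coincide.

Let $g_t$ be an analytic family of marked local equivalences between Levi
non-degenerate points $x(t)$ and $x'(t)$. Then
\begin{equation}\label{e:ode}
\partial g_t/\partial t=\xi(t)\circ g_t,
\end{equation}
where $\xi(t)\in\fg$ commutes with $\fg$. So $\xi(t)\in\fz$, the family is
a path in $\cG$, and $\theta=\xi(t)\,dt$ along it. A family defined for
$0<t<\epsilon$ is an {\it arc} ending at $(p,p')$ if $x$ and $x'$ extend
analytically to $t=0$ with values $p$ and $p'$, and if $\xi(t)$ and the
$2$-jet of $g_t$ at $x(t)$ are meromorphic at $0$. The arc {\it has a
pole} if $\xi$ does. It is {\it good} if $x(t)\notin Q_p$ for small $t>0$.

To an arc we attach an analytic germ. Put $T(t)=dg_t(x(t))$, and let
$\bar x(t),\bar x'(t),\overline T(t)$ denote the series with conjugate
coefficients. Consider in $\C\times U\times U'$ the system
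$$
\rho(z,\bar x(t))=0,\qquad \rho'(z',\bar x'(t))=0,\qquad
\big(\rho'_{\bar\zeta}(z',\bar x'(t))\,\overline T(t)\big)\wedge
\rho_{\bar\zeta}(z,\bar x(t))=0,
$$
cleared of denominators. For real $t$ the last equation says that $T(t)$
maps the tangent space of $Q_z$ at $x(t)$ to that of $Q'_{z'}$ at $x'(t)$.
By Levi non-degeneracy, near $c(t)=(t,x(t),x'(t))$, $t>0$, the solutions
form the $n$-dimensional manifold
\begin{equation}\label{e:Y}
\rho(z,\bar x(t))=0,\qquad z'=g_t(z).
\end{equation}
The {\it Segre germ} $(Y,o)$ of the arc is the normalization of the
irreducible component at $(0,p,p')$ that contains these pieces. It has
dimension $n$. On $Y_0=Y\cap\{t=0\}$ we have $z\in Q_p$ and
$z'\in Q'_{p'}$.

\begin{lemma}\label{l:arc}
If a good arc has no pole, then $g_t=\phi_{h(t)}F$ for a marked element
$F$ from $p$ to $p'$, where $h(t)=\int_0^t\xi$.
\end{lemma}

\pf By (\ref{e:ode}), the germs $\phi_{-h(t)}g_t$ are continuations of one
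another along $x(t)$. The map $(z,\phi_{-h(t)}z'):Y\to X\times X'$ is
finite at $o$, because $\rho(p,\bar x(t))\not\equiv0$. Its image $A_1$ is
an irreducible analytic germ of dimension $n$. By (\ref{e:Y}) it contains
the graphs of the germs $\phi_{-h(t)}g_t$. In particular it lies neither
in $\{z\in Q_p\}$ nor in $\{z'\in Q'_{p'}\}$. On these graphs choose real
points that are Levi non-degenerate on both sides. Lemma \ref{l:graph},
applied to $\C\times A_1$ and to constant families, extends the germs to a
holomorphic map $F:X\to X'$. With the factors exchanged, it gives the
inverse of $F$. By the identity theorem $F$ is a marked element. $\square$

\begin{lemma}\label{l:proper}
Let $O\subset\G\times\G'$ be open. If no good arc ending in $O$ has a
pole, then $(\pi,\pi'):\cG\to\G\times\G'$ is proper over $O$. In
particular, $\cG$ is compact if $\fz=0$.
\end{lemma}

\pf The fields in $\fg$ are meromorphic, and each is determined by its
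$2$-jet at a Levi non-degenerate point. So by Lemma \ref{l:jets} the jets
of marked local equivalences between such points form a subanalytic set.
Cut it into finitely many analytic cells. On each cell the coefficients of
$\theta$ are subanalytic, by (\ref{e:ode}). We apply the
rectilinearization theorem for subanalytic functions (\cite{bm},
\cite{pa}) and induction on dimension. The set is then covered by finitely
many analytic families $g_t$, $t\in(0,1)^d$, such that $x(t)$ and $x'(t)$
are analytic on the closed cube, while the $2$-jet and the coefficients of
$\theta$ are quotients of such analytic functions by monomials. Discard
the cubes on which $x$ has rank less than $2n-1$. Since $\pi$ and $\pi'$
are open, the remaining families are dense in $\cG$.

Let $t^0$ be a point of a closed cube lying over $O$. The function
$\rho(x(t),\overline{x(t^0)})$ is not identically zero. Hence a generic
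segment from $t^0$ into the open cube is a good arc. A pole of $\theta$
along a face would give a pole on a generic segment ending at a generic
point of that face. So $\theta$ is analytic at $t^0$, and $\theta=dh$ with
$h(t^0)=0$. The germs $\phi_{-h(t)}g_t$, for $t$ in the open cube near
$t^0$, are continuations of one another. By Lemma \ref{l:arc}, applied to
one segment, they are all induced by one element $F$. So these $g_t$ lie
in a compact part of the chart at $F$.

Let $K\subset O$ be compact, with a compact neighborhood $K_1\subset O$.
The points of the closed cubes over $K_1$ form a compact set. Therefore a
dense subset of the part of $\cG$ over the interior of $K_1$ lies in a
compact set. Hence the part over $K$ is compact. $\square$

\section{Proof of Theorem \ref{t1}.}

The passage from the boundary to the domain uses Hartogs' theorem, as in
\cite[\S6]{sh}.

\begin{lemma}\label{l:fill}
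If the leaf of a local equivalence $f$ in $\cE(\partial D,\partial D')$ is
compact, then $f$ extends to a proper holomorphic correspondence between
$D$ and $D'$.
\end{lemma}

\pf Let $L$ be the leaf, and $K$ its image in
$\partial D\times\partial D'$. The maps $\pi$ and $\pi'$ on $L$ are open,
closed and finite, hence surjective. By compactness, the elements of $L$
with source near $x$ are exactly those induced by the elements with source
$x$. So the graphs patch to a finite branched covering of a neighborhood
of $\partial D$. Its canonical defining functions extend to $D$. We obtain
a bounded analytic set $A\subset D\times\C^n$ of pure dimension $n$,
proper over $D$, with $\overline A\setminus A\subset K$. In the same way
we obtain $A'\subset\C^n\times D'$.

Choose defining functions that are negative on the domains. The sign of
$\rho'(F,\overline F)/\rho$ is constant on $L$. Let $x'$ maximize $|z'|$
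on $\partial D'$. By the maximum principle $|z'|\le|x'|$ on $A$, so the
sign is positive at an element with target $x'$. Therefore $A$ and $A'$
coincide near $K$. Both are closed analytic subsets of
$\C^{2n}\setminus K$, and each of their components accumulates on $K$.
Hence $A=A'$, and this is the required correspondence. $\square$
\medskip

\noindent{\it Proof of} (a). If the boundaries are locally equivalent,
both have $\fg=0$. All elements are then marked, and
$\cE(\partial D,\partial D')$ is compact by Lemma \ref{l:proper}. So Lemma
\ref{l:fill} applies to every local equivalence. The converse was quoted
in Section 1. $\square$
\medskip

\noindent{\it Proof of} (b). Let $D_1,D_2,\dots$ be any sequence of
domains. We construct $D'$, with boundary locally equivalent to
$\partial D$, such that $D'\not\sim D_j$ for all $j$.

After an affine change of coordinates, $0\in\partial D$ and $D$ lies in
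the unit ball ${\mathbb B}$ centered at $(-1,0,\dots,0)$. Then
$\partial D$ is strictly convex at $0$. Let $\Omega$ be a thin tubular
neighborhood of $\partial D$ with the poles of the fields of Lemma
\ref{l:fields} removed. Let $V\subset\Omega$ be a small ball about $0$,
and $\fg=\fg_0$. Choose $\xi\in\fg$ and a finite-dimensional
representation $\varrho$ of $\fg$ such that $\varrho(\xi)$ has an
eigenvalue $\kappa\ne0$. If $\fg$ is nilpotent, a character will do.
Otherwise the adjoint representation will, by Engel's theorem.

\smallskip
{\it Step 1: a countable set of periods.} Let $\cH$ be the set of pairs
$(y,\varphi)$, where $y\in\Omega$ and $\varphi$ is a germ at $y$ of a
biholomorphic map into $\C^n$. The charts
$(\tilde y,\eta)\mapsto(\tilde y,\varphi\circ\phi_\eta)$, with $\eta$ a
small section of the local system, make $\cH$ a Hausdorff manifold. The
forms $dy$ and $\omega=(d\varphi)^{-1}\dot\varphi$, the latter with values
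in the local system, give it a Riemannian metric. So its components are
second countable.

Let $\cH_0$ be the union of the components that contain a local
equivalence from $\partial D$ to some $\partial D_j$ at a Levi
non-degenerate point. By Lemma \ref{l:jets} there are countably many such
components. Over $V$, the form $\omega$ is a $\fg$-valued Maurer--Cartan
form, and with $\varrho$ it defines a flat connection. The part of $\cH_0$
over $V$ has countably many homotopy classes of loops. Hence the set
$$
\Sigma=\{u\in\R:\ e^{\kappa u}\text{ or }e^{-\kappa u}
\text{ is an eigenvalue of the holonomy of such a loop}\}
$$
is countable. Below, $h_1,h_2>0$ are arbitrarily small numbers that are
linearly independent over $\Q$ modulo the $\Q$-span of $\Sigma$.

\smallskip
{\it Step 2: construction of $D'$.} Fix $\epsilon>0$ with
$\overline{\mathbb B}\cap\{{\rm Re}\,z_1\ge-2\epsilon\}\subset V$. Choose
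a small disc $\Delta\subset\{{\rm Re}\,z_1>-\epsilon\}$, with center $c$,
such that $\Delta\times\{0\}\subset D$. By convexity, the hyperplanes
$\{z_1=c'\}$, $c'\in\Delta$, meet $\partial D$ transversally. Shrinking
$\Delta$, we may assume that $z_1:\partial D\to\C$ has a continuous
section over it. Put
$$
R(s)=c+\delta\Big(s+\frac1{s-1}+\frac1{s+1}\Big),\qquad
\psi(z)=(R(z_1),z_2,\dots,z_n),
$$
with $\delta>0$ so small that the critical values of $R$ lie in $\Delta$.
The map $\psi:(\C\setminus\{\pm1\})\times\C^{n-1}\to\C^n$ is proper and
transversal to $\partial D$. Every component of $\psi^{-1}(\partial D)$
maps onto $\partial D$. The preimage of the section is a copy of
$R^{-1}(\Delta)$, a sphere with three holes, which is connected. Hence
$\psi^{-1}(D)$ is a domain in our sense.

The compact set $K=\psi^{-1}(\overline{\mathbb B})$ has a basis of Stein
neighborhoods. It is the union of
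$$
K_1=K\cap\{{\rm Re}\,R\le-\epsilon\},\qquad
K_2=K\cap\{{\rm Re}\,R\ge-2\epsilon\},
$$
and $\overline{K_1\setminus K_2}\cap\overline{K_2\setminus K_1}
=\varnothing$. The set $K_1\cap K_2$ consists of three pieces, each mapped
biholomorphically by $\psi$ onto a convex set. Near $K_2$ define
$$
\psi_h(z)=\phi_{H(z_1)\xi}(\psi(z)),\qquad
H(s)=\frac{h_1\log(s-1)+h_2\log(s+1)}{2\pi i},
$$
using only branches with $H=O(h_1+h_2)$. Two such branches of $\psi_h$
differ by a short real flow of $\xi$. So $\psi_h^{-1}(D)$ does not depend
on the branch.

Choose a branch on each piece of $K_1\cap K_2$. Then
$\gamma=\psi_h^{-1}\circ\psi$ is injective and close to the identity on a
fixed neighborhood of $K_1\cap K_2$. For compact sets as above,
Forstneri\v c's splitting lemma \cite[Theorem 4.1]{f} gives
$\gamma=\beta\circ\alpha^{-1}$, where $\alpha$ and $\beta$ are
biholomorphic and close to the identity on fixed neighborhoods of $K_1$
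and $K_2$. Put $f=\psi\circ\alpha$ near $K_1$ and $f=\psi_h\circ\beta$
near $K_2$. The set $D'=f^{-1}(D)$ is well defined. Its boundary is a
real-analytic, $C^1$-small perturbation of $\psi^{-1}(\partial D)$. Thus
$D'$ is a domain, and at generic boundary points $f$ is a local
equivalence from $\partial D'$ to $\partial D$.

\smallskip
{\it Step 3: $D'\not\sim D_j$.} Suppose that there is a proper
correspondence from $D'$ to $D_j$. One of its branches $g$ is a local
equivalence at a boundary point, which we may take generic. Then
$g\circ f^{-1}\in\cH_0$. Continue $g$ and $f$ along a path in $D'$ that
runs close to the boundary until it enters $K_2$, and then stays in $K_2$
up to a point $b$ near $R^{-1}(\Delta)\times\{0\}$. Here and below, paths
avoid the analytic sets where $g$ branches, where $f$ or $g$ is critical,
or where $f$ meets a pole of the fields. The germs $g\circ f^{-1}$ remain
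in $\cH_0$, also when the branch of $f$ is changed.

Near $R^{-1}(\Delta)\times\{0\}$ there are loops at $b$ along which $H$
increases by $h_1$ and by $-h_2$. Traverse them in an infinite succession
chosen so that the total increment stays in $[-h_2,h_1]$. Then $f$ remains
defined, with values in $V$. Since $g$ has finitely many branches, it is
the same at two different stages. Between these stages the pair
$(y,\varphi)=(f(b),g\circ f^{-1})$ changes to
$(\phi_{u\xi}y,\varphi\circ\phi_{-u\xi})$, where $u=m_1h_1-m_2h_2$ with
integers $m_1,m_2$ not both zero. Along this continuation $\omega=0$.
Close the path by following the flow of $\xi$. The resulting loop has
holonomy $\exp(\pm u\varrho(\xi))$. So $u\in\Sigma$, contrary to the
choice of $h_1$ and $h_2$. $\square$

\section{Local Extension.}

In this section $\G$ and $\G'$ are marked and $k\ge1$. We show that good
arcs have no poles. The first lemma describes degenerating families. It
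begins with a scaling argument in the spirit of \cite{bp}.

\begin{lemma}\label{l:contract}
Let $g:(\C\times X,(0,p))\to(X',p')$ be holomorphic and satisfy
{\rm(\ref{e:family})}. Suppose that $g_t=g(t,\cdot)$ has generic rank $n$
for small $t\ne0$, but not for $t=0$. Then $g_0\equiv p'$, and some field
in $\fg_{p'}$ does not vanish at $p'\in X'$.
\end{lemma}

\pf For $z$ in a fiber of $g_0$, all the $Q_z$ lie in the zero set of one
function $\zeta\mapsto\rho'(g_0(z),\overline{g_0(\zeta)})$. The fibers
have positive dimension, so this function vanishes identically. Thus $g_0$
maps $X$ into $\G'$ and is constant.

\smallskip
{\it Step 1: a quadratic equation.} Write
$$
\rho'\big(g_t(z),\overline{g_{\bar t}(\zeta)}\big)
=t^mR(z,\bar\zeta)+O(t^{m+1}),\qquad R\not\equiv0 .
$$
The function $R$ is Hermitian and vanishes on $\cM$. Since $g_t=p'+O(t)$,
it is a finite sum of products of a function of $z$ and a function of
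$\bar\zeta$.

Take a constant vector field $\partial$ on $U'$ with
$\partial\rho'(p',\bar p')=i$. Then $e={\rm tr}\circ\partial$ is a vector
field on $X'$ with the same property. Write
$(dg_t)^{-1}e=t^{-l}(\xi_0+O(t))$, where $\xi_0\not\equiv0$ is a
meromorphic field on $U$. Applying this field to the expansion above gives
$$
t^{m-l}(\xi_0R+O(t))=i+O(t).
$$
If $\xi_0R$ were zero, $\xi_0$ would be tangent to all Segre varieties. So
$l=m$ and $\xi_0R=i$. Then $\bar\xi_0R=-i$, and $\xi_0$ is an
infinitesimal automorphism.

Fix a generic $x_0\in\G$ and put $W(z)=-iR(z,\bar x_0)$. Then $\xi_0W=1$.
The function $R-i(W-\overline W)$ is annihilated by $\xi_0$ and
$\bar\xi_0$, and it vanishes for $\zeta=x_0$. Hence
\begin{equation}\label{e:quadric}
R=i\big(W(z)-\overline{W(\zeta)}\big)+H\big(Z(z),\overline{Z(\zeta)}\big),
\qquad \xi_0W=1,\quad \xi_0Z=0,
\end{equation}
where $H$ is a non-degenerate Hermitian form and $1,Z_1,\dots,Z_\nu$ are
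linearly independent. They remain independent on $Q_{x_0}$, which is
transversal to $\xi_0$.

Transport $W,Z,R,\xi_0$ to $\G'$ by $g_t$, for one small generic $t>0$.
Differentiating $R=0$ along $Q'_z$ gives a linear system of full rank for
$(W(z),Z(z))$. By Lemmas \ref{l:mero} and \ref{l:fields}, $W$ and $Z$ are
meromorphic near $p'$, and $\xi_0\in\fg_{p'}$. We may assume that
$\xi_0(p')=0$, since otherwise we are done.

\smallskip
{\it Step 2: a finite map to projective space.} Write
$\Phi=\Phi_0\cdot(1,Z,W)$, where the components of $\Phi$ are holomorphic
on $U'$ and have no common factor. Let $\langle\,,\rangle$ be the
homogenization of (\ref{e:quadric}), and $\varepsilon=(0,\dots,0,1)$. Then
$\langle\Phi(z),\Phi(\zeta)\rangle=a\rho'$ with $a$ holomorphic, and
$\langle\varepsilon,\Phi(\zeta)\rangle=i\overline{\Phi_0(\zeta)}$. From
$\xi_0R=i$ we get
\begin{equation}\label{e:a}
a\cdot\xi_0\rho'=i\,\Phi_0(z)\overline{\Phi_0(\zeta)}
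\quad\text{on }\cM' .
\end{equation}
Here $\xi_0\rho'$ is holomorphic, because $\rho'$ is a function on
$X'\times\overline{X'}$.

Wherever $\Phi\ne0$, the map $[\Phi]$ to ${\mathbb P}^{\nu+1}$ is finite.
Indeed, the Segre varieties of the points of a fiber lie in one complex
hypersurface. So its local image $K$ is an irreducible analytic germ of
dimension $n$. The orbits of $\xi_0$ are mapped to lines through
$[\varepsilon]$. Therefore $K$ is a union of open pieces of such lines.

We claim that $a$ is a unit. If not, $a$ vanishes on a hypersurface of
$\cM'$. By (\ref{e:a}) and symmetry, we may take it to be $\{z\in E\}$ for
a component $E$ of $\{\Phi_0=0\}$. Near a generic $z\in E$, the image of
$E$ is a component of the section of $K$ by a hyperplane through
$[\varepsilon]$. So it too is ruled by the lines through $[\varepsilon]$.
Hence some vector $v\in T_zE$ satisfies
$v\Phi\equiv\varepsilon$ modulo $\Phi(z)$. For $\zeta\in Q'_z$ both $a$
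and $\rho'$ vanish, and so $0=v(a\rho')=i\overline{\Phi_0(\zeta)}$. This
contradicts (\ref{e:codim}).

Since $a$ is a unit, $\Phi(p')\ne0$. By (\ref{e:a}), $\Phi_0(p')=0$. If
$[\Phi(p')]\ne[\varepsilon]$, the form $\langle\,,\rangle$ vanishes on the
line joining these two points. A germ of this line lies in $K$, and its
preimage is a complex curve in $\G'$. Hence $[\Phi(p')]=[\varepsilon]$.

\smallskip
{\it Step 3: a translation.} The functions $w=1/W$ and $u=Z/W$ now define
a finite holomorphic map of $(U',p')$ onto the germ at $0$ of a cone $K$,
and
\begin{equation}\label{e:model}
i(\bar w-w)+H(u,\bar u)=b\rho'
\end{equation}
with $b$ a unit. In particular $w$ is a coordinate on $U'$. Average
$\partial/\partial w$ over the fibers of the map from $U'$ to the
normalization of $K$. We get a derivation $d$ of the normalization with
$dw=1$. Put $c_j=(du_j)(0)$. If a homogeneous polynomial $P$ vanishes on
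$K$, then so does $P_w+\sum c_jP_{u_j}$, which is the part of lowest
degree in $d(P(w,u))$. Thus $K$ is invariant under translations in the
direction $(1,c)$. (This is the graded case of Zariski's lemma on
derivations.)

Replace $Z$ by $Z-c$ and $W$ by $W-iH(Z-c,\bar c)-\frac i2H(c,\bar c)$.
This preserves (\ref{e:quadric}) and replaces $K$ by its image under
$(w,u)\mapsto(w,u-cw)$. So we may assume $c=0$. The constant field
$\partial/\partial w$ is then tangent to $K$, and its real part
annihilates the left side of (\ref{e:model}). Its pull-back $\xi_1$
belongs to $\fg_{p'}$ by Lemma \ref{l:fields}. On $\cM'$ we have
$b\,\xi_1\rho'=-i$, so $\xi_1(p')\ne0$. $\square$
\medskip

Call $x\in\G$ {\it fixed} if all fields in $\fz$ vanish at $x\in X$. The
fixed points lie locally in a complex hypersurface. So the other points
form a connected, dense, open subset of $\G$.

\begin{lemma}\label{l:nonfixed}
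If an arc ending at $(p,p')$ has a pole, then $p$ and $p'$ are fixed.
\end{lemma}

\pf The inverses $g_t^{-1}$ also form an arc with a pole, so it is enough
to treat $p$. Suppose that $\eta\in\fz$ and $\eta(p)\ne0$. Then
$\rho(\phi_{\tau\eta}p,\bar p)\not\equiv0$, since otherwise the complex
orbit of $p$ would lie in $\G$. With $Y$ the Segre germ of the arc,
consider the map
$$
Y\times\C\to\C\times X\times X',\qquad
(y,\tau)\mapsto(t,\ \phi_{\tau\eta}z,\ \phi_{\tau\eta}z').
$$
It is finite at $(o,0)$, because $z\in Q_p$ on $Y_0$. Its image $A$ has
pure dimension $n+1$. Since $g_t$ commutes with the flow, $A$ contains the
graph of $(t,z)\mapsto g_t(z)$ near each $c(t)$. The set
$\{(y,\tau):y\in Y_0,\ \phi_{\tau\eta}z\in Q_p\}$ is finite over $Y_0$, so
it has dimension at most $n-1$. By Lemma \ref{l:graph}, after replacing
$t$ by a power of $t$, the family $g_t$ is holomorphic on $\C\times X$
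near $(0,p)$.

Equation (\ref{e:ode}) persists, and so does the pole. Hence the leading
coefficient of $\xi(t)$ vanishes on $g_0(X)$, and $g_0$ has rank less than
$n$. By Lemma \ref{l:contract}, $g_0\equiv p'$. For $\chi\in\fg$ and
$u\in\cO_{X'}$ we have $(\chi u)\circ g_t=\chi(u\circ g_t)$. Letting
$t\to0$, we see that every $\chi\in\fg$ vanishes at $p'$. This contradicts
Lemma \ref{l:contract}. $\square$
\medskip

To treat fixed points we integrate over the fibers of $\pi$. Give an
element with target $y'$ a weight equal to the local degree of $\sigma'$
at $y'$. In a chart (\ref{e:chart}), all fibers of $(\pi,h)$ have the same
total weight. Let $c$ be a subanalytic singular simplex in an open set
over which $\pi$ is proper. The fiber product $c^*\cG$ is compact and
locally subanalytic. Locally it is a branched covering of the product of
the simplex with $\fz$. Triangulate it compatibly with the weights, orient
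the top simplices by this covering, and add them with their weights. This
gives a chain $\pi^!c$ in $\cG$ of dimension $\dim c+k$. Conservation of
the total weight makes the interior faces cancel, so
\begin{equation}\label{e:transfer}
\partial\,\pi^!c=\pi^!\partial c .
\end{equation}
This is the transfer for ramified coverings, cf.\ \cite{sm}. In
particular, the weighted volume of $\pi^{-1}(x)$ with respect to
$\theta_1\wedge\dots\wedge\theta_k$ is locally constant where $\pi$ is
proper.

\begin{lemma}\label{l:torus}
Let $p'\in\G'$ be fixed, and let $\mathfrak m$ be the maximal ideal of
$\cO_{X',p'}$. For every $l$, each $v\in\fz$ acts on
$\cO_{X',p'}/\mathfrak m^l$ diagonalizably, with imaginary eigenvalues.
\end{lemma}

\pf We work in $\cG(\G',\G')$. By Lemmas \ref{l:proper} and
\ref{l:nonfixed}, $\pi$ is proper over the points $x$ that are not fixed.
So all these fibers $\pi^{-1}(x)$ have the same finite volume. Measure the
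length of paths in a fiber by $\int|\theta|$.

Since $\G'$ is compact, there is $\delta>0$ such that at every point of
$\G'$ the germs $\phi_h$, $|h|<\delta$, are defined and distinct. Any
element $F$ is joined to an element $\phi_hF$ by a path of length $|h|$.
Thus every ball of radius $\delta$ in a fiber has at least the volume of a
Euclidean ball of that radius. By packing, the components of the fibers
have diameter less than a constant $C$ independent of $x$.

As $p'$ is fixed, all $\phi_h$ with $|h|\le C+1$ are defined on a common
connected neighborhood of $p'$ in $X'$. Take a point $x\in\G'$ there that
is not fixed. For $|h|\le C+1$, an element $\phi_h$ with source $x$ is
joined to the identity by a path of length less than $C$. Hence
$\phi_h=\phi_{h'}$ near $x$ for some $|h'|\le C$. By the identity theorem
the same holds at $p'$. It follows that the whole group of germs
$\{\phi_h\}_{h\in\fz}$ at $p'$ is the image of the ball $\{|h|\le C\}$. So
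it acts on each $\cO_{X',p'}/\mathfrak m^l$ as a compact group. $\square$

\begin{lemma}\label{l:nopole}
A good arc has no pole.
\end{lemma}

\pf Suppose that $\xi(t)=vt^{-N}+\dots$, with $N\ge1$ and $0\ne v\in\fz$.
By Lemma \ref{l:nonfixed}, $p'$ is fixed. Termwise integration gives, for
small $t$ and $u$,
\begin{equation}\label{e:H}
H(t,u):=\int_t^{t+t^Nu}\xi=\tau(u)\,v+\sum_{j\ge1}t^jH_j(u).
\end{equation}
Here the $H_j$ are polynomials, $\tau(u)=u$ if $N>1$, and
$\tau(u)=\log(1+u)$ if $N=1$.

Let $Y$ be the Segre germ. Since $x(t)$ is not constant, $z:Y\to U$ has
generic rank $n$. In $Y\times\overline Y\times\C$ consider the equations
$$
\rho(z(y),\overline{z(\eta)})=0,\qquad
\overline{t(\eta)}=t(y)+t(y)^Nu .
$$
Let $\cB$ be an irreducible germ of this set at $(o,o,0)$ that contains
the points $(c(t),c(t),0)$, $t>0$. It is a local branch of the graph of
the meromorphic function $u$ on an irreducible component $\cA$ of the
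hypersurface $\{\rho=0\}\subset Y\times\overline Y$. Both have dimension
$2n-1$. The fibers of $\cA$ over either factor have dimension $n-1$. So
$\cA\to\overline Y$ is open, and $\cA\to\cM$ is generically of full rank.
By (\ref{e:ode}), $g_{t+t^Nu}=\phi_{H(t,u)}g_t$. With (\ref{e:Y}) and the
identity theorem this gives
\begin{equation}\label{e:twist}
\rho'\big(\phi_{H(t(y),u)}z'(y),\ \overline{z'(\eta)}\big)=0
\quad\text{on }\cB .
\end{equation}

{\it Case 1: $\cB$ does not contain the $u$-axis.} Then $\cB\to\cA$ is
finite and surjective. So on $\cA$ the conditions $t(y)=0$ and $t(\eta)=0$
are equivalent. For $\eta\in Y_0$ near $o$, the fiber $\cA_\eta$ is
therefore a union of components of $Y_0$. By openness it contains
$S=\cA_o$. Thus $S\times\overline S\subset\cA$. It follows that
$z(S)\subset\G$, so $z\equiv p$ on $S$, and $z'$ is finite on $S$.

The part of $\cB$ over $S\times\overline S$ has dimension $2n-2$. Since
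$p'$ is fixed, the map $(\phi_{\tau(u)v}z'(y),z'(\eta))$ is finite on it
and takes values in $Q'_{p'}\times\overline{Q'_{p'}}$. So it is onto. Then
(\ref{e:twist}) gives $Q'_{p'}\subset\G'$, which is impossible.

\smallskip
{\it Case 2: $\cB$ contains the $u$-axis.} Take the graph of $u$ in
$\cA\times{\mathbb P}^1$, blow up the pull-back of the maximal ideal of
$(o,o)$, and normalize. The fiber over $(o,o)$ becomes a projective
variety of codimension one. It has a component $E$ that meets the open set
lying over the branch $\cB$, and on which $u$ is not constant. We work
near a generic point of $E$ in this open set.

Fix $l$. By Lemma \ref{l:torus} there is a finite sum over distinct real
numbers $\kappa$ such that
$$
\rho'(\phi_{\tau v}z',\bar\zeta')\equiv
\sum_\kappa e^{i\kappa\tau}\rho_\kappa(z',\bar\zeta')
\pmod{\mathfrak m^l}.
$$
Put $C_\kappa=\rho_\kappa(\phi_{H-\tau(u)v}z'(y),\overline{z'(\eta)})$. By
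(\ref{e:twist}), the sum $\sum e^{i\kappa\tau(u)}C_\kappa$ vanishes to
order $l$ along $E$. By (\ref{e:H}), each $C_\kappa$ agrees to order $l$
along $E$ with a polynomial in $u$ whose coefficients are holomorphic at
$(o,o)$. Such a polynomial is meromorphic near all of $E$.

Suppose that some $C_\kappa$ has order less than $l$. Divide by one of
least order and restrict to $E$. This gives a non-trivial linear relation
among the $e^{i\kappa\tau(u)}$ with coefficients rational on $E$. On a
generic algebraic curve in $E$ the coefficients are algebraic functions of
$u$. But the functions $e^{i\kappa u}$, and likewise $(1+u)^{i\kappa}$,
are linearly independent over the algebraic functions: differentiating a
shortest relation would make the quotient of two of them algebraic. So all
$C_\kappa$ vanish to order $l$.

Since $l$ is arbitrary, (\ref{e:twist}) remains true when $H$ is replaced
by $H+sv$ for any small $s$. Near $(c(t),c(t),0)$ this says that $v$ is
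tangent to all Segre varieties. Hence $v=0$, a contradiction. $\square$
\medskip

Lemmas \ref{l:proper} and \ref{l:nopole} give the main technical result.

\begin{theorem}\label{t:compact}
For any marked hypersurfaces $\G$ and $\G'$, the space $\cG(\G,\G')$ is
compact.
\end{theorem}

\noindent{\it Proof of Theorem \ref{t3}.} Let $f$ be a local equivalence.
Pass to finite coverings $\G$ and $\G'$ with trivial monodromy, and mark
them so that a lift of $f$ is marked. Each slice of a chart
(\ref{e:chart}) is a finite branched covering of $V$, so paths in $V$ lift
to it from any initial point. Since $\cG$ is compact, there is
$\epsilon>0$ such that every marked element lies in a chart whose base
contains the $\epsilon$-ball about its source. Hence every path in $\G$
from the source of $f$ lifts to the leaf of $f$. If $\fz=0$, this leaf is
a component of $\cG$, and Lemma \ref{l:fill} applies. $\square$

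\section{Proof of Theorem \ref{t2}.}

It remains to decide when leaves are compact. Cover $\cG$ by finitely many
charts, each relatively compact in a larger one. A leaf that meets each of
them in finitely many slices is compact. If a leaf meets one of them in
infinitely many slices, then by path lifting every point of its base $V$
is the source of an element of the leaf in each of these slices.

Regard $\fz$ as a vector space over $\Q$. Integration along paths makes
$\theta$ a class in $H^1(\cG;\fz)$. Its cup powers $\theta^j$ have
coefficients in $\bigwedge^j_\Q\fz$. For a loop $\gamma$ in $\G$ define
the {\it flux}
$$
{\rm Fl}_{\G\G'}(\gamma)=\langle\theta^{k+1},\pi^!\gamma\rangle
\in{\textstyle\bigwedge^{k+1}_\Q}\fz .
$$
By (\ref{e:transfer}) it is a homomorphism on $H_1(\G)$. In
$\cG'=\cG(\G',\G')$ define also
$$
J=\langle\theta^{k},\pi^!x'\rangle\in{\textstyle\bigwedge^{k}_\Q}\fz,
$$
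which does not depend on $x'\in\G'$. The image of $J$ in
$\bigwedge^k_\R\fz\cong\R$ is $\pm k!$ times the volume of a fiber, so it
is not zero. These classes are modeled on the Sah--Arnoux--Fathi invariant
of interval exchanges \cite{ar} and the Kenyon--Smillie invariant of
translation surfaces \cite{ks}.

\begin{lemma}\label{l:flux}
For every loop $\ell$ in $\cG(\G,\G')$,
\begin{equation}\label{e:flux}
{\rm Fl}_{\G\G'}(\pi\ell)-{\rm Fl}_{\G'\G'}(\pi'\ell)
=\pm(k+1)\Big(\int_\ell\theta\Big)\wedge J .
\end{equation}
If ${\rm Fl}_{\G'\G'}=0$, then $\G'$ has finite Segre relation.
\end{lemma}

\pf We may assume that $\ell$ is subanalytic. The map
$(s,E)\mapsto(s,E\circ\ell(s))$ is a homeomorphism from
$(\pi'\ell)^*\cG'$ onto $(\pi\ell)^*\cG$ over the circle. It preserves
targets, hence weights. In charts it adds the coordinates $h$. So it
preserves orientations and pulls $\theta$ back to $\theta+\ell^*\theta$.
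Classes of degree one with coefficients in $\fz$ commute, and
$(\ell^*\theta)^2=0$. Therefore
$$
(\theta+\ell^*\theta)^{k+1}=\theta^{k+1}+(k+1)\,\ell^*\theta\cup\theta^k .
$$
Evaluating on the fundamental cycle gives (\ref{e:flux}).

Suppose that ${\rm Fl}_{\G'\G'}=0$, and take $\G=\G'$. The space $\cG'$ is
compact and locally contractible. So the periods of $\theta$ generate a
finitely generated group $\Pi\subset\fz$. Let $v_1,\dots,v_r$ be a basis
of $\Pi$. By (\ref{e:flux}), $v_i\wedge J=0$ for all $i$. Hence $J$ is
divisible by $v_1\wedge\dots\wedge v_r$ in $\bigwedge_\Q\fz$. Since the
real image of $J$ is not zero, the $v_i$ are independent over $\R$, and
$\Pi$ is discrete. The values of $h$ on the slices in which a leaf meets a
connected chart lie in one coset of $\Pi$. So they are finite in number,
and all leaves in $\cG'$ are compact. $\square$
\medskip

\noindent{\it Proof of Theorem \ref{t2}.} Clearly (iii) implies (i). Let
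$\G$ be the universal covering of $\partial D$.

\smallskip
(i) $\Rightarrow$ (ii). Let $A$ be a proper correspondence. Let $f$ be a
branch of $A$ that is a local equivalence between Levi non-degenerate
points $x$ and $x'$. Push a loop in $\partial D'$ slightly into $D'$, to a
generic position. By properness its preimages under $A$ are close to
$\partial D$. For $\xi\in\fg_x$, the continuation of $f_*\xi$ along this
loop is $\tilde f_*\tilde\xi$. Here $\tilde f^{-1}$ is one of the finitely
many branches of $A^{-1}$, and $\tilde\xi$ is one of the finitely many
branches of $\xi$. So $\partial D'$ has finite monodromy.

Let $\G'$ be a finite covering of $\partial D'$ with trivial monodromy,
marked so that $f\in\cG(\G,\G')$. Every class in $\pi_1(\G',x')$ contains
a loop $\gamma'$ along which $\sigma'$ is locally biholomorphic, because
the other points form a set of codimension at least two. Lift $\gamma'$
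repeatedly through $\pi'$ to the leaf of $f$. We obtain elements
$F_0=f,F_1,F_2,\dots$ with target $x'$. Every element on these lifts is a
single-valued finite holomorphic map. By the identity theorem its graph
over $D$ lies in $A$. Since $A$ has finitely many sheets over $D'$, we get
$F_i=F_j$ for some $i<j$. The resulting loop $\ell$ lies in a leaf, so
$\int_\ell\theta=0$. Also ${\rm Fl}_{\G\G'}=0$, since $\G$ is simply
connected. By (\ref{e:flux}), $(j-i)\,{\rm Fl}_{\G'\G'}(\gamma')=0$. Lemma
\ref{l:flux} shows that the Segre relation is finite.

\smallskip
(ii) $\Rightarrow$ (iii). Let $f$ be a local equivalence, and choose $\G'$
and the markings as above. Let $L'$ be the identity leaf of $\G'$, which
is compact. It is closed under inversion. It is also closed under
composition. Indeed, given composable $E_1,E_2\in L'$, join $E_2$ to an
identity by a path $E_2(s)$ in $L'$. Lift the path of its sources through
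$\pi'$ to a path $E_1(s)$ in $L'$ starting at $E_1$. Then $E_2(s)E_1(s)$
joins $E_2E_1$ to a point of $L'$.

Call $F_1,F_2\in\cG$ {\it associated} if they have the same source and
$F_2F_1^{-1}\in L'$. This is an equivalence relation with finite classes.
If associated elements are continued along the same path in $\G$, then
$F_2F_1^{-1}$ moves in a leaf, so they stay associated. Thus a class has a
unique continuation along every path. Two elements with the same source in
one slice of a small chart are associated, because their quotient is
induced by the identity of $X'$. So continuation of classes around
uniformly small loops is trivial. By the usual monodromy argument it
depends only on the homotopy class of the path.

Since $\G$ is simply connected, the elements of the leaf of $f$ with a
given source lie in one class. They are finite in number, so the leaf is
compact. Lemma \ref{l:fill} completes the proof. $\square$
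\medskip

\noindent{\it Proof of Proposition \ref{p1}.} If $\fg=0$, use Lemma
\ref{l:proper}. If the fundamental group is finite, apply Lemma
\ref{l:flux} to the universal covering.

Suppose that the boundary is real-algebraic. By Lemma \ref{l:mero} the
fields in $\fg$ are algebraic, so the monodromy is finite. Pass to a
marked covering. For $z$ near a point $x$ of it, let $I_d(z)$ be the space
of polynomials of degree at most $d$ that vanish on the local Segre
variety $Q_z$. The condition $I_d(z)\ne0$ is a rank condition on a matrix
of functions on $X$. So the least $d$ for which it holds for all $z$ near
$x$ does not depend on $x$. For this $d$ and generic $z$, the space
$I_d(z)$ is spanned by one irreducible polynomial $P_z$.

In the same way, the condition that $I_d(z)\cap I_d(F(z))\ne0$ for all $z$
is preserved when $F$ moves in a leaf. So it holds on the identity leaf.
Suppose that this leaf meets a chart in infinitely many slices. Then a
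generic $y\in V$ is the source of elements of the leaf with infinitely
many different targets, all in one small neighborhood. The Segre varieties
of these targets lie in $\{P_y=0\}$. But this hypersurface contains only
finitely many graphs of the form (\ref{e:M}), and we have a contradiction
with essential finiteness. So the identity leaf is compact. $\square$

\end{document}
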